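\documentclass[11pt]{amsart}
\usepackage{geometry,amsthm,amsmath,amssymb,enumerate}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\def\M{{\mathcal M}_{N,K}}
\def\Zn{\mathbb Z_N}
\def\a{\alpha}
\def\b{\beta}
\def\Uch{\Phi_{ch}^{\alpha,\beta}}
\def\Usum{\Phi_{sum}^\eta}
\def\Udiag{\Phi_{diag}^\delta}
\def\Umain{\Phi^{\alpha,\beta,\delta,\eta}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Family-wise critical points and equidistributed frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodmann and Haas proved that a common critical point of a certain family of frame potentials is an equidistributed Parseval frame, provided its potential is so small that no two frame vectors can be orthogonal. We classify these family-wise critical points without any hypothesis, for real and complex frames of every size. Those that are not orthodecomposable are equidistributed, and the others become saddle points when one parameter is large. This characterizes equidistributed frames as common local minimizers. We also raise the threshold of Bodmann and Haas from the cost of two vanishing Gram entries to the cost of a fixed proportion of all entries. The proportion is always at least $4/9$. For redundancy two it is $1/2$, which is the best possible constant. Finally, we prove their conjecture that a mutually unbiased frame of six vectors in $\mathbb C^4$ minimizes every potential in the family.
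\end{abstract}

\maketitle

\section{Introduction}

Many useful classes of finite frames can be recognized by a variational principle. The model result is due to Benedetto and Fickus \cite{BF03}: among unit-norm frames, the local minimizers of the frame potential are tight. Equiangular tight frames, which are optimal for line packing and for coding against erasures \cite{HS03,HP04}, minimize potentials of higher order, but they exist only in special sizes. Bodmann and Haas \cite{BH,Haas} proposed a larger class, the equidistributed Parseval frames, in which all rows of the Gram matrix contain the same magnitudes.

They related this class to potentials $\Umain=\Uch+\Udiag+\Usum$ on the manifold $\M$ of Gram matrices of Parseval frames with $N$ vectors in dimension $K$. A matrix is a family-wise critical point if it is critical for all $\a,\b,\delta$ in some open intervals. For $0\le\theta<1$, put
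\begin{equation}\label{eq:D}
D^\eta(\theta)=N^2\Bigl(\theta+(1-\theta)e^{\eta C^2/(1-\theta)}\Bigr),
\qquad C^2=\frac{K(N-K)}{N^2(N-1)} .
\end{equation}
This is the lower bound for $\Usum$ given by Jensen's inequality when $\theta N^2$ off-diagonal entries vanish. The main theorem of \cite[Section 4.3.4]{BH} says that a family-wise critical point with potential below $D^\eta(2/N^2)$ is equidistributed. A companion theorem characterizes equidistribution among Gram matrices without zero entries. Neither applies to a frame with two orthogonal vectors, so mutually unbiased bases are left out.

Since then, equidistribution has been studied for biangular and Grassmannian frames \cite{CH16,HCTC}. For potentials that detect only tightness and prescribed norms, the critical points are now well understood \cite{MNSV,CNS}. In particular, Caine, Needham and Shonkwiler \cite{CNS} describe the critical points of their total frame energy block by block, and exclude spurious local minima. To our knowledge, no such description was available for equidistribution, and the hypothesis in \cite{BH} has not been weakened.

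The present paper determines all family-wise critical points (Theorem~\ref{thm:class}). The hypothesis of Bodmann and Haas cannot simply be dropped: a family-wise critical point need not even be an orthogonal sum of equidistributed frames. Our main result, Theorem~\ref{thm:main}, shows that it can be replaced by any one of three conditions. The first is that the frame is not orthodecomposable. The second is that $\Usum<D^\eta(\theta_{N,K})$, where
\begin{equation}\label{eq:theta}
\theta_{N,K}=\frac12\quad\text{if }N=2K,\qquad
\theta_{N,K}=\max\Bigl\{\frac49,\ \frac12-\frac N{K^2}\Bigr\}\quad\text{otherwise}.
\end{equation}
For fixed $\eta$, this enlarges the permitted excess over the equiangular value $D^\eta(0)$ by a factor of order $N^2$. The third is that the Hessian is positive semidefinite for one choice of parameters with $\b\ge N^2e^{\a/4}$. The same Hessian estimate characterizes equidistributed frames with no assumption on the frame (Theorem~\ref{thm:char}).

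No constant larger than $1/2$ works for all $N=2K$, and the factor $e^{\a/4}$ is needed. We do not know whether $\theta=1/2$ is admissible for every $N$ and $K$.

Section~\ref{sec:prelim} fixes notation and provides examples. Section~\ref{sec:bounds} contains the lower bound behind the new threshold, and Section~\ref{sec:crit} treats the critical points. In Section~\ref{sec:conj} we prove the conjecture made in \cite[Section 4.4]{BH} about the absolute minimizer on $\mathcal M_{6,4}$. Some one-variable estimates are collected in an appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parseval frames and their blocks}

Throughout, $\mathbb F$ is $\mathbb R$ or $\mathbb C$, $1\le K<N$, and $\rho=K/N$. A family $\{f_x\}_{x\in\Zn}$ in $\mathbb F^K$ is a \emph{Parseval frame} if $\sum_x f_xf_x^*=\Id$. It is determined up to unitary equivalence by its Gram matrix, and these Gram matrices form the manifold
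$$
\M=\{G\in\mathbb F^{N\times N}: G=G^*=G^2,\ \tr G=K\}.
$$
We write $d_x=G_{x,x}$ and $h_x=e^{d_x^2}$, and call $G$ \emph{equal-norm} if $d$ is constant. From $G^2=G$,
\begin{equation}\label{eq:row}
\sum_{y\ne x}|G_{x,y}|^2=d_x(1-d_x)\le\tfrac14 .
\end{equation}

\begin{defn}
The \emph{blocks} of $G\in\M$ are the connected components of the graph on $\Zn$ in which $x\neq y$ are adjacent when $G_{x,y}\ne0$. We call $G$ \emph{orthodecomposable} if it has more than one block. A function on $\Zn$ is \emph{blockwise constant} if it is constant on each block.
\end{defn}

The restriction $G_B$ to a block $B$ is an orthogonal projection, and a zero vector forms a block by itself. A diagonal matrix $\diag(f)$ commutes with $G$ if and only if $f$ is blockwise constant.

The cyclic order of the indices enters through the second difference
$$
(\Delta f)_x=2f_x-f_{x-1}-f_{x+1}.
$$
Since $\sum_x(\Delta f)_x=0$ and $\sum_xf_x(\Delta f)_x=\sum_x(f_x-f_{x+1})^2$, a real function $f$ is constant whenever $\Delta f$ is constant.

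\subsection{Equidistributed and semi-balanced frames}

For $t>0$, let $G^{(t)}$ be obtained from $G$ by keeping the off-diagonal entries with $|G_{x,y}|^2=t$ and setting all others to zero. Let $\nu_t(x)$ be the number of nonzero entries in row $x$ of $G^{(t)}$.

\begin{defn}
A matrix $G\in\M$ is \emph{equidistributed} if the magnitudes in any two rows agree up to a permutation. It is \emph{semi-balanced} if it commutes with every $G^{(t)}$. A block $B$ is semi-balanced if $G_B$ is.
\end{defn}

Because $d_x=\sum_y|G_{x,y}|^2$, equidistribution means exactly that $d$ and all $\nu_t$ are constant. The second notion is the analogue for projections of the semi-balanced matrices of Banica and Nechita \cite{BN12,BN17}, which are the joint critical points of the entrywise $p$-norms on the orthogonal or unitary group.

\begin{ex}\label{ex:circ}
A circulant $G\in\M$ is equidistributed. It is also semi-balanced, since each $G^{(t)}$ is circulant.
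\end{ex}

\begin{ex}\label{ex:O}
For a real symmetric orthogonal matrix $O$, the matrix $G(O)=\frac12\left(\begin{smallmatrix}\Id&O\\O&\Id\end{smallmatrix}\right)$ is a projection with $d=1/2$. Take
$$
O_2=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
O_3=\frac12\begin{pmatrix}0&\sqrt2&\sqrt2\\ \sqrt2&1&-1\\ \sqrt2&-1&1\end{pmatrix},\qquad
O_4=O_2\otimes O_2 .
$$
Each $G(O_i)$ has one block and is semi-balanced. For $O_2$ and $O_4$ only one $G^{(t)}$ is nonzero. For $O_3$, the parts with entries of magnitude $1/\sqrt2$ and $1/2$ have product zero.

Say that a row has \emph{type} $k$ if $(\nu_{1/8},\nu_{1/16})=(2-k,2k)$. Then $G(O_2)$ has four rows of type $0$, and $G(O_4)$ has eight rows of type $2$. The matrix $G(O_3)$ has two rows of type $0$ and four of type $1$, so it is not equidistributed.
\end{ex}

\section{Bounds for frame potentials and orthodecomposable frames}\label{sec:bounds}

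We begin with the potentials introduced in \cite{BH}.

\begin{defn}
Let $c=\rho^2-C^2$. For $\a,\b,\delta>0$ and $\eta\ge0$, the \emph{sum}, \emph{diagonal} and \emph{chain potentials} are
\begin{align*}
\Usum(G)&=\sum_{x\ne y}e^{\eta|G_{x,y}|^2}+\sum_xe^{\eta(d_x^2-c)},\qquad
\Udiag(G)=\frac1\delta\sum_x\bigl(e^{\delta d_x^2}-e^{\delta\rho^2}\bigr),\\
\Uch(G)&=\sum_{x}(R_x-R_{x+1})^2,\qquad\text{where }
R_x=\frac1\a\sum_{y\ne x}e^{\a|G_{x,y}|^2}+\b h_x .
\end{align*}
Their sum is the \emph{combined potential} $\Umain$.
\end{defn}

The diagonal potential is nonnegative by convexity, and $\Udiag$ and $\Uch$ vanish at equidistributed frames. We allow $\eta=0$ in order to cover $\Udiag+\Uch$, which differs from $\Phi^{\a,\b,\delta,0}$ by a constant.

Let $X_{x,y}=|G_{x,y}|^2$ for $x\ne y$, let $X_{x,x}=d_x^2-c$, and put $\varphi(s)=e^s-1-s\ge0$. Row $x$ of $X$ has sum $d_x-c$, so the sum of all entries is $N^2C^2$. With $m=C^2/(1-\theta)$, it follows that
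\begin{equation}\label{eq:excess}
\begin{aligned}
\Usum(G)&=N^2+\eta N^2C^2+\sum_{x,y}\varphi(\eta X_{x,y}),\\
D^\eta(\theta)&=N^2+\eta N^2C^2+N^2C^2\,\varphi(\eta m)/m .
\end{aligned}
\end{equation}
In particular, $D^\eta$ is nondecreasing in $\theta$.

An \emph{averaging} of $X$ is a matrix $Y$ obtained by partitioning the positions into classes and replacing each entry by the mean of its class. We write $s_+=\max\{s,0\}$ and abbreviate $\sum_{x,y}(Y_{x,y})_+^k$ by $\sum Y_+^k$. Note that $\sum Y_+\ge N^2C^2$.

\begin{lemma}\label{lem:moment}
Let $m=C^2/(1-\theta)$. If some averaging $Y$ of $X$ satisfies $\sum Y_+^2\ge m\sum Y_+$, then $\Usum(G)\ge D^\eta(\theta)$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the ratio $\sum Y_+^{k+1}/\sum Y_+^k$ is nondecreasing in $k\ge1$. Hence $\sum Y_+^k\ge m^{k-1}N^2C^2$. Since $\varphi$ is convex and nonnegative,
$$
\sum_{x,y}\varphi(\eta X_{x,y})\ge\sum_{x,y}\varphi(\eta Y_{x,y})
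\ge\sum_{k\ge2}\frac{\eta^k}{k!}\sum Y_+^k\ge N^2C^2\,\frac{\varphi(\eta m)}m .
$$
The claim follows from \eqref{eq:excess}.
\end{proof}

The hypothesis on $d$ and $\Delta h$ in the next theorem will be verified for all family-wise critical points.

\begin{thm}\label{thm:bound}
If $G\in\M$ is orthodecomposable and $d$ and $\Delta h$ are blockwise constant, then $\Usum(G)\ge D^\eta(\theta_{N,K})$, with $\theta_{N,K}$ as in \eqref{eq:theta}.
\end{thm}

\begin{proof}
Let the blocks $B_i$ have sizes $n_i=p_iN$, with $n_1$ largest, and let $\rho_i$ be the value of $d$ on $B_i$.

\emph{Step 1.} Average $X$ over each $B_i\times B_i$, which gives the value $(\rho_i-c)/n_i$ there. With $\sigma_i=(\rho_i-c)_+$ and $\bar\sigma=\sum p_i\sigma_i$, we have $\sum Y_+^2=\sum\sigma_i^2$ and $\sum Y_+=N\bar\sigma\ge N^2C^2$. If $(q_i)$ is a probability vector with $\sum q_i\sigma_i\ge\bar\sigma$, then
$$
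\Bigl(\sum q_i^2\Bigr)\sum Y_+^2\ge\bar\sigma^2\ge C^2\sum Y_+ ,
$$
so Lemma~\ref{lem:moment} applies with $\theta=1-\sum q_i^2$.

If $p_1\le1/2$, take $q=p$. If $p_1>1/2$ and $\rho_i\ge\rho_1$ for some $i\ne1$, obtain $q$ from $p$ by moving the mass $p_1-1/2$ from index $1$ to index $i$. In both cases all entries of $q$ are at most $1/2$, so $\theta\ge1/2$ and we are done.

We may therefore assume that $n_1>N/2$ and $\rho_1>\rho_i$ for all $i\ne1$. Some index in $B_1$ has a cyclic neighbor outside $B_1$, and $\Delta h>0$ at this index. Then $\Delta h>0$ on all of $B_1$, so every index in $B_1$ has a neighbor outside. It follows that $n_1\le2(N-n_1)$. Thus $\sum p_i^2\le5/9$, and $q=p$ gives $\Usum(G)\ge D^\eta(4/9)$.

\emph{Step 2.} It remains to improve this last bound when $N=2K$ or $N/K^2<1/18$. Number the other blocks so that $\rho_2$ is the second largest value, and put $a=\rho_1-\rho>0$ and $a'=\rho_2-\rho$. The mean of $d$ outside $B_1$ is at least $\rho-2a$, so $-2a\le a'\le a$. Let
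$$
\kappa=\frac N{N-1},\qquad \gamma=\rho(1-\rho)=(N-1)C^2,\qquad\gamma_i=\rho_i(1-\rho_i).
$$

Now let $Y$ be obtained by averaging only the off-diagonal entries within each block. By \eqref{eq:row} and concavity, the off-diagonal entries of $Y$ have sum $\sum n_i\gamma_i\le N\gamma$. Within $B_i$ their squares have sum $n_i\gamma_i^2/(n_i-1)$ if $n_i>1$, while $\gamma_i=0$ if $n_i=1$. Since $n_2<N/2$ and $N/(N-2)\ge\kappa^2$, the sum of all these squares is at least $\kappa\gamma_1^2+\kappa^2\gamma_2^2$.

Each diagonal entry satisfies $Y_+(Y_+-2C^2)=(Y_+-C^2)^2-C^4$, and on $B_1$ we have $Y_+-C^2=\rho_1^2-\rho^2\ge2\rho a$. Using $2C^2N\gamma+NC^4=(\kappa+\kappa^2)\gamma^2$ and $\gamma_i^2-\gamma^2\ge2\gamma(\gamma_i-\gamma)$, we get
\begin{align*}
Z:=\sum Y_+^2-2C^2\sum Y_+
&\ge\kappa(\gamma_1^2-\gamma^2)+\kappa^2(\gamma_2^2-\gamma^2)+4n_1\rho^2a^2\\
&\ge2\gamma(1-2\rho)(\kappa a+\kappa^2a')-2\gamma(\kappa a^2+\kappa^2a'^2)+4n_1\rho^2a^2\\
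&\ge(4n_1\rho^2-10\kappa^2\gamma)a^2-4\kappa^2\gamma|1-2\rho|\,a .
\end{align*}

If $N=2K$, then $N/2<n_1\le2N/3$ forces $N\ge6$ and $n_1\ge4$. Hence $Z\ge(n_1-\frac52\kappa^2)a^2\ge0$, and the lemma applies with $\theta=1/2$.

If $\epsilon=N/K^2<1/18$, then $K\ge19$ and $\kappa^2<1.11$. Here $4n_1\rho^2\ge2/\epsilon$ and $10\kappa^2\gamma\le10\kappa^2/(K\epsilon)\le0.6/\epsilon$. Minimizing over $a$ gives
$$
Z\ge-\frac{4\kappa^4\gamma^2\epsilon}{1.4}\ge-3.2\,\epsilon N^2C^4 .
$$
For $\theta=1/2-\epsilon$ we have $m=2C^2/(1+2\epsilon)\le(2-3.6\epsilon)C^2$. Therefore $\sum Y_+^2-m\sum Y_+\ge Z+3.6\,\epsilon N^2C^4\ge0$, and the lemma applies again.
\end{proof}

\section{Critical points on $\M$}\label{sec:crit}

\subsection{Characterization of family-wise critical points}

\begin{defn}[\cite{BH}]
Fix $\eta\ge0$. We call $G\in\M$ a \emph{family-wise critical point} if there are nonempty open intervals $I,J,T\subseteq(0,\infty)$ such that $\nabla\Umain(G)=0$ for all $(\a,\b,\delta)\in I\times J\times T$.
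\end{defn}

To express the gradient, we set
$$
W^\a=\sum_{t>0}e^{\a t}G^{(t)},\qquad
r^\a=\sum_{t>0}\frac{e^{\a t}-1}\a\,\nu_t,\qquad
U=\Delta r^\a+\b\,\Delta h .
$$
Then $R=(N-1)/\a+r^\a+\b h$ and $U=\Delta R$. Products of functions on $\Zn$ are taken pointwise. The following lemma is a matrix form of the gradient computations in \cite[Section 4]{BH}.

\begin{lemma}\label{lem:grad}
We have $\nabla\Umain(G)=0$ if and only if $G$ commutes with
$$
M=2\eta W^\eta+2\diag(U)W^\a+2W^\a\diag(U)
+2\diag\bigl(de^{\delta d^2}+\eta de^{\eta(d^2-c)}+2\b\,dhU\bigr).
$$
If $d$ is blockwise constant, then $\nabla\Usum(G)=0$ if and only if $\eta[W^\eta,G]=0$.
\end{lemma}

\begin{proof}
The defining formulas extend the potentials to all Hermitian matrices. Since $\partial\Uch/\partial R_x=2U_x$, the chain rule shows that the derivative of $\Umain$ in a Hermitian direction $H$ is $\tr(MH)$. The tangent vectors to $\M$ at $G$ are the commutators $[A,G]$ with $A^*=-A$. Now $\tr(M[A,G])=\tr(A[G,M])$ and $[G,M]$ is anti-Hermitian, which proves the first claim. The second follows by keeping only the terms that come from $\Usum$.
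\end{proof}

As in \cite{BH}, we extract information by varying the parameters one at a time.

\begin{thm}\label{thm:class}
Let $\eta\ge0$. A matrix $G\in\M$ is a family-wise critical point if and only if
\begin{enumerate}[(i)]
\item the functions $d$, $\Delta h$ and $\Delta\nu_t$, $t>0$, are blockwise constant;
\item every block on which $\Delta h$ or some $\Delta\nu_t$ is nonzero is semi-balanced;
\item $\nabla\Usum(G)=0$.
\end{enumerate}
In this case $G$ is critical for all $\a,\b,\delta>0$.
\end{thm}

\begin{proof}
Let $G$ be family-wise critical. The matrix $[M,G]$ is an entire function of $(\a,\b,\delta)$, so it vanishes identically.

Subtracting its values at $\delta_1<\delta_2$ in $T$ shows that $d(e^{\delta_2d^2}-e^{\delta_1d^2})$ is blockwise constant. This expression is strictly increasing in $d\ge0$, so $d$ is blockwise constant.

Next, $[M,G]$ is a polynomial in $\b$ of degree at most two. Its quadratic coefficient is $4[\diag(dh\Delta h),G]$. Since $d>0$ on every block with more than one element, $\Delta h$ is blockwise constant. The linear coefficient then gives, on each block $B$,
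\begin{equation}\label{eq:linear}
(\Delta h)\,[W^\a_B,G_B]+dh\,[\diag(\Delta r^\a)_B,G_B]=0 ,
\end{equation}
where $\Delta h$ and $dh$ denote the values on $B$. The functions $\a\mapsto e^{\a t}$ and $\a\mapsto(e^{\a t}-1)/\a$, $t>0$, are jointly linearly independent, as one sees after multiplying by $\a$. So \eqref{eq:linear} implies that every $\Delta\nu_t$ is blockwise constant. This proves (i).

Whenever (i) holds, $U$ is blockwise constant, and on each block
\begin{equation}\label{eq:comm}
[M_B,G_B]=2\eta[W_B^\eta,G_B]+4U\,[W_B^\a,G_B].
\end{equation}
As $\a\to-\infty$ with $\b$ fixed, the last term tends to zero. This proves (iii), and the last term must then vanish identically. It is a product of entire functions of $(\a,\b)$, so either $U\equiv0$ on $B$ or $[W^\a_B,G_B]\equiv0$. By linear independence, this is (ii).

Conversely, if (i)--(iii) hold, both terms on the right of \eqref{eq:comm} vanish for all parameters.
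\end{proof}

\begin{cor}\label{cor:indec}
Let $\eta\ge0$ and suppose that $G\in\M$ is not orthodecomposable. Then $G$ is family-wise critical if and only if it is equidistributed and $\nabla\Usum(G)=0$.
\end{cor}

\begin{proof}
With a single block, (i) says that $d$ and all $\Delta\nu_t$ are constant. Equivalently, $d$ and all $\nu_t$ are constant. Condition (ii) is then vacuous.
\end{proof}

With several blocks, equidistribution can fail in two ways.

\begin{ex}\label{ex:interlace}
Place two equidistributed, semi-balanced projections of size $n$ on the even and on the odd indices of $\mathbb Z_{2n}$. Then $d$, $h$ and $\nu_t$ have period two and every block is semi-balanced. The result is family-wise critical for every $\eta$. If the two ranks differ, it is not even equal-norm.
\end{ex}

\begin{ex}
The blocks themselves need not be equidistributed. Repeat the pattern of types
$$
k=(0,\mathbf 0,0,\mathbf 1,2,2,\mathbf 1)
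$$
four times around $\mathbb Z_{28}$. Using Example~\ref{ex:O}, fill the bold positions with two copies of $G(O_3)$, the other zeros with two copies of $G(O_2)$, and the twos with $G(O_4)$. On these three kinds of blocks, $\Delta k$ equals $0$, $-1$ and $1$, respectively. Hence (i)--(iii) hold for every $\eta$, although $G(O_3)$ is not equidistributed.
\end{ex}

\subsection{Instability of orthodecomposable critical points}

In the spirit of \cite{BF03}, we now lower the potential by a perturbation that couples two orthogonal parts of the frame.

\begin{prop}\label{prop:saddle}
Let $G$ be an orthodecomposable family-wise critical point, and let $\a,\delta>0$ and $\b\ge N^2e^{\a/4}$. If $\eta>0$ or $\Uch(G)>0$, then the Hessian of $\Umain$ at $G$ has a negative eigenvalue.
\end{prop}

\begin{proof}
We first show that $d_x>d_y$ implies $R_x>R_y$. On a block, $d$ equals the rank divided by the size. Two different blocks have total size at most $N$, so $d_x-d_y\ge4/N^2$. Hence $h_x-h_y\ge d_x^2-d_y^2>8d_y/N^2$. On the other hand, $r_x^\a\ge0$, and $r_y^\a\le e^{\a/4}d_y$ by \eqref{eq:row}. The assumption on $\b$ now gives $R_x>R_y$.

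Next we choose two blocks $B\neq B'$. We denote the values of $d$ and $U$ on $B$ by $d,U$, and those on $B'$ by $d',U'$. If $R$ is not constant, it has a maximum point with $\Delta R>0$ and a minimum point with $\Delta R<0$. Let $B$ and $B'$ contain these points. Then $U>0>U'$, and $d\ge\rho\ge d'$ by the first paragraph. If $R$ is constant, then $G$ is equal-norm and we take any two blocks, so that $U=U'=0$ and $d=d'=\rho$.

Since $d>0$ and $d'<1$, there are unit vectors $v$ in the range of $G_B$ and $w$ in the kernel of $G_{B'}$. Consider the curve
$$
G(s)=G+\sin^2s\,(ww^*-vv^*)+\sin s\cos s\,(vw^*+wv^*)
$$
in $\M$, which rotates $v$ toward $w$. The entries between $x\in B$ and $y\in B'$ have squared magnitude $s^2|v_x|^2|w_y|^2+O(s^4)$. Therefore $\Umain(G(s))=\Umain(G)+Hs^2+O(s^4)$, where
$$
H=w^*Mw-v^*Mv+2(\eta+U+U').
$$

We average $H$ over $v$ and $w$ in orthonormal bases of the two spaces. By \eqref{eq:row},
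$$
\tr(W_B^\a G_B)=|B|\,d(1-d)\,\omega_\a\qquad\text{with }1\le\omega_\a\le e^{\a/4},
$$
and $\omega_\a>1$ if $\a>0$ and $0<d<1$. Define $\omega_\eta$, and $\omega'_\a,\omega'_\eta$ for $B'$, in the same way. Since $W^\a$ has zero diagonal, the means of $v^*W^\a v$ and $w^*W^\a w$ are $(1-d)\omega_\a$ and $-d'\omega'_\a$. So the mean of $H/2$ is
\begin{align*}
&\bigl[d'e^{\delta d'^2}-de^{\delta d^2}\bigr]
+\eta\bigl[d'e^{\eta(d'^2-c)}-de^{\eta(d^2-c)}+1-(1-d)\omega_\eta-d'\omega'_\eta\bigr]\\
&\qquad+U'\bigl[1+2d'(\b e^{d'^2}-\omega'_\a)\bigr]
-U\bigl[2\b de^{d^2}+2(1-d)\omega_\a-1\bigr].
\end{align*}
The first bracket is nonpositive. The second is at most
$$
d'\bigl(e^{\eta(d'^2-c)}-1\bigr)-d\bigl(e^{\eta(d^2-c)}-1\bigr)\le0,
$$
because $d\ge d'$ and $d^2\ge c$. It is strictly negative if $\eta>0$ and $d=d'=\rho$. The last two brackets are at least $1$, because $\b\ge e^{\a/4}$. Thus the mean is negative if $R$ is not constant, and also if $R$ is constant and $\eta>0$. Some pair $v,w$ therefore has $H<0$.
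\end{proof}

\subsection{A characterization of equidistributed frames}

The preceding results combine to give the main theorem.

\begin{thm}\label{thm:main}
Let $\eta>0$ and let $G\in\M$ be a family-wise critical point. Each of the following conditions implies that $G$ is equidistributed:
\begin{enumerate}[(a)]
\item $G$ is not orthodecomposable;
\item $\Usum(G)<D^\eta(\theta_{N,K})$, with $D^\eta$ and $\theta_{N,K}$ given by \eqref{eq:D} and \eqref{eq:theta};
\item the Hessian of $\Umain$ at $G$ is positive semidefinite for one triple $\a,\b,\delta>0$ with $\b\ge N^2e^{\a/4}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorems~\ref{thm:class} and~\ref{thm:bound}, (b) implies (a). By Proposition~\ref{prop:saddle}, (c) implies (a). Under (a), apply Corollary~\ref{cor:indec}.
\end{proof}

Since $\Usum\le\Umain$ and $\theta_{N,K}\ge2/N^2$, part (b) contains the main theorem of \cite{BH}. It also admits frames with orthogonal vectors. By \eqref{eq:excess}, an equal-norm $G$ satisfies (b) for every $\eta>0$ if $|G_{x,y}|^2<\frac95C^2$ for all $x\ne y$. The mutually unbiased frames in $\mathcal M_{6,4}$ and $\mathcal M_{12,4}$ from \cite[Section 2]{BH} qualify, with ratios $5/4$ and $11/8$ in place of $9/5$.

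The next theorem makes no assumption on $G$.

\begin{thm}\label{thm:char}
Let $I,J,T\subseteq(0,\infty)$ be nonempty open intervals, with $J$ unbounded. A matrix $G\in\M$ is equidistributed if and only if it is a local minimizer of $\Udiag+\Uch$ for all $(\a,\b,\delta)\in I\times J\times T$.
\end{thm}

\begin{proof}
An equidistributed $G$ is a zero of these nonnegative functions. Conversely, a common local minimizer is family-wise critical with $\eta=0$. If it has one block, Corollary~\ref{cor:indec} applies. Otherwise, Proposition~\ref{prop:saddle} shows that $r^\a+\b h$ is constant for each $\a\in I$ and all large $\b$. Then $h$ and $r^\a$ are constant, and so is every $\nu_t$ by linear independence.
\end{proof}

Under (a) or (b), a number of potentials that is linear in $N$ already suffices.

\begin{prop}
Let $\eta>0$, and let $I,J,T\subset(0,\infty)$ be finite sets with $|I|\ge\max\{1,N-2\}$, $|J|\ge3$ and $|T|\ge2$. If $\nabla\Umain(G)=0$ on $I\times J\times T$ and $G$ satisfies (a) or (b), then $G$ is equidistributed.
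\end{prop}

\begin{proof}
For fixed $\a$, the proof of Theorem~\ref{thm:class} up to \eqref{eq:linear} needs only two values of $\delta$ and three of $\b$. Thus (b) implies (a) as before. Under (a), $d$ is constant, and \eqref{eq:linear} shows that $r^\a$ is constant for each $\a\in I$.

Let $(t_j)$ and $(t'_j)$ list the $N-1$ squared off-diagonal magnitudes in two rows. Put $F(s)=\#\{j:t_j>s\}-\#\{j:t'_j>s\}$. The integral $\int_0^\infty e^{\a s}F(s)\,ds$ vanishes for $\a\in I$, and also for $\a=0$ by \eqref{eq:row}. So it has at least $N-1$ real zeros.

The upward jumps of the integer-valued function $F$ total at most $N-1$, and each maximal interval on which $F$ is positive or negative uses at least one unit of them. Hence $F$ has at most $N-2$ sign changes. By Descartes' rule for Laplace transforms \cite[Part V, Chapter 1]{PS}, the number of real zeros is at most the number of sign changes unless $F=0$. Thus $F=0$, and the two lists agree up to order.
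\end{proof}

\subsection{Sharpness}

For $N=2K$, the constant $1/2$ in condition (b) cannot be increased, even if the bound is imposed on the whole combined potential.

\begin{prop}
Fix $\theta\in(1/2,1)$ and $\a,\b,\delta,\eta>0$. For every sufficiently large prime $q\equiv1\pmod4$, there is a real family-wise critical point $G\in\mathcal M_{2q,q}$ which is not equidistributed and satisfies $\Umain(G)<D^\eta(\theta)$.
\end{prop}

\begin{proof}
Let $P$ be the circulant projection onto the span of the characters of $\mathbb Z_q$ indexed by the nonzero squares. Its diagonal entries are $(q-1)/(2q)$. By the evaluation of the quadratic Gauss sum, its other entries are $(-1\pm\sqrt q)/(2q)$. Interlace $P$ and $\Id-P$. By Examples~\ref{ex:circ} and~\ref{ex:interlace}, the resulting $G$ is family-wise critical and not equal-norm.

Let $q\to\infty$. Since $d=\frac12\pm\frac1{2q}$ has mean $\frac12$ and $r^\a$ is constant, $\Udiag(G)$ and $\Uch(G)$ are $O(1/q)$. The diagonal entries of $X$ are $O(1/q)$, and its $2q(q-1)$ nonzero off-diagonal entries are $(1+o(1))/(4q)$. Also $NC^2\to1/4$. Thus \eqref{eq:excess} gives
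$$
\Umain(G)-D^\eta(\theta)\longrightarrow\frac{\eta^2}{16}-\frac{\eta^2}{32(1-\theta)}<0 . \qedhere
$$
\end{proof}

The following example shows that the growth rate $e^{\a/4}$ in condition (c) is necessary, and that Theorem~\ref{thm:char} fails for some bounded intervals $J$.

\begin{ex}
Every $G\in\mathcal M_{3,2}$ has the form $\Id-ff^*$, where
$$
(|f_1|^2,|f_2|^2,|f_3|^2)=\bigl(\tfrac{1-\tau}2+s,\ \tfrac{1-\tau}2-s,\ \tau\bigr),\qquad\tau\ge0 .
$$
The potentials are smooth functions of $(s,\tau)$ and are even in $s$. At $s=\tau=0$, the matrix $G$ is family-wise critical by Theorem~\ref{thm:class}, and it is not equal-norm.

We have $\Uch=\frac32(R_1-R_2)^2+2Z^2$ with $Z=\frac12(R_1+R_2)-R_3$. Set $\b=e^{\a/4}/13$ and let $\a\to\infty$. At $s=\tau=0$,
$$
e^{-\a/4}\bigl(Z,\ \partial_\tau Z,\ \partial_s^2Z\bigr)\longrightarrow
\Bigl(\frac{e^{1/4}-e}{13},\ \frac{4e+e^{1/4}-13}{26},\ \frac{3e^{1/4}}{13}-2\Bigr).
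$$
All three limits are negative, so $\partial_\tau\Uch$ and $\partial_s^2\Uch$ tend to $+\infty$. For fixed $\delta$ and $\eta\ge0$ and large $\a$, both $\partial_\tau\Umain$ and $\partial_s^2\Umain$ are therefore positive. Hence $G$ is a local minimizer for these parameters and for all nearby ones.
\end{ex}

\section{An equidistributed absolute minimizer}\label{sec:conj}

Let $H_0$ be the Gram matrix of three mutually unbiased bases of $\mathbb C^2$, scaled to squared norm $1/3$. Then $\Id-H_0\in\mathcal M_{6,4}$ has the following property:
\begin{quote}
$(\ast)$\quad the diagonal entries are $2/3$, and the other entries of each row are one zero and four numbers of magnitude $1/\sqrt{18}$.
\end{quote}
Bodmann and Haas exhibit a matrix with property $(\ast)$ and conjecture, from numerical evidence, that it minimizes $\Umain$ for every $\eta$ \cite[Section 4.4]{BH}. Among equal-norm frames this follows from the universal optimality of the octahedron \cite{CK}, applied to the Naimark complement $\Id-G$. The difficulty is that the norms may vary. Our proof starts from the quadratic interpolation used in \cite{CK} and then controls the loss caused by unequal norms.

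\begin{thm}\label{thm:conj}
Let $\mathbb F=\mathbb C$ and $\a,\b,\delta,\eta>0$. Every $G\in\mathcal M_{6,4}$ satisfies
$$
\Umain(G)\ge\Usum(G)\ge6+24e^{\eta/18}+6e^{2\eta/45}.
$$
Each of the two potentials attains this bound precisely at the matrices with property $(\ast)$.
\end{thm}

\begin{proof}
The potentials $\Udiag$ and $\Uch$ are nonnegative and vanish under $(\ast)$, so it suffices to treat $\Usum$. We use the strictly increasing, log-convex function
$$
g(x)=\frac{\varphi(x)}{x^2}=\int_0^1(1-s)e^{sx}\,ds .
$$

\emph{Step 1: an identity.} Here $C^2=2/45$ and $c=2/5$. Put
$$
\lambda=\eta/18,\qquad y_j=2-3d_j,\qquad z_j=2y_j^2-8y_j,\qquad u_{j,l}=18|G_{j,l}|^2\quad(j\ne l).
$$
Then $y_j\in[-1,2]$, $\sum y_j=0$ and $18X_{j,j}=\frac45+z_j$. With $S=\sum y_j^2$, equation \eqref{eq:row} gives
\begin{equation}\label{eq:urow}
\sum_{l:\,l\ne j}u_{j,l}=4+2y_j-2y_j^2,\qquad\sum_{j\ne l}u_{j,l}=24-2S .
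\end{equation}
Let $A=1-e^{-\lambda}$, $B=\varphi(-\lambda)=\lambda-A$, and
\begin{equation}\label{eq:psi}
\psi(u)=(u-1)^2\Bigl(\frac{g(\lambda(u-1))}{g(-\lambda)}-1\Bigr).
\end{equation}
On $[0,\infty)$, the function $\psi$ is nonnegative and vanishes only at $0$ and $1$. By its definition,
$$
e^{\lambda(u-1)}=1+A(u-1)+Bu(u-1)+B\psi(u).
$$
Set $\Sigma=\sum_{j\ne l}\psi(u_{j,l})$ and $Q=\sum_{j\ne l}u_{j,l}(u_{j,l}-1)$. Since $\sum z_j=2S$, the quantity
$E=e^{-\lambda}\bigl(\Usum(G)-6-24e^{\lambda}-6e^{4\lambda/5}\bigr)$ satisfies
\begin{equation}\label{eq:E}
E=B(\Sigma+Q)-2(A-\lambda e^{-\lambda/5})S+e^{-\lambda/5}\sum_j\varphi(\lambda z_j).
\end{equation}

The entrywise square of the rank-two projection $\Id-G$ is positive semidefinite of rank at most three. As in Welch's bound \cite{Welch}, its squared Hilbert--Schmidt norm is at least one third of its squared trace. In our variables,
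$$
\sum_{j\ne l}u_{j,l}^2+4\sum_j(1+y_j)^4\ge\tfrac43(6+S)^2 .
$$
Expanding, and using \eqref{eq:urow} and $S^2\ge\sum y_j^4$, we obtain
\begin{equation}\label{eq:Q}
Q\ge-6S-\sum_j\bigl(16y_j^3+\tfrac83y_j^4\bigr).
\end{equation}
If $S=0$, then $E=B(\Sigma+Q)\ge0$, with equality exactly when all $u_{j,l}$ lie in $\{0,1\}$. By \eqref{eq:urow}, this is $(\ast)$. From now on $S>0$, and we must show that $E>0$.

\emph{Step 2: short vectors.} Let $\bar y=\max y_j$ and suppose that $\bar y\ge3/4$. Then a diagonal entry of $18X$ is less than $-4$, and the off-diagonal entries have mean at most $4/5$. So the sum $s_k$ of the $k$ smallest entries of $18X$ satisfies
$$
s_0=0,\qquad s_6<0,\qquad s_{12}<24/5,\qquad s_{36}=144/5 .
$$
Since $s_k$ is convex in $k$, the entries of $18X$ majorize the list of six zeros, six copies of $4/5$ and $24$ ones, and they are not a rearrangement of it. The sum of a strictly convex function increases strictly under such a majorization, so $E>0$. We may now assume that $\bar y<3/4$.

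\emph{Step 3: the diagonal terms.} Let $P=\sum(y_j)_+$ and $x=8\lambda P/5$. Write $S=S_++S_-$ according to the sign of $y_j$. At most five $y_j$ are negative, and their sum is $-P$. Hence
$$
S_+\le P^2\le5S_-,\qquad S_+\le\tfrac56S,\qquad S\le2P^2 .
$$
By log-convexity of power sums, $\sum_{y_j<0}|y_j|^k\ge(P/5)^{k-2}S_-$ for $k\ge2$. Since $z_j\ge8|y_j|$ when $y_j<0$, these indices contribute at least $64\lambda^2g(x)S_-$ to $\sum\varphi(\lambda z_j)$.

When $y_j>0$, we have $8y_j(1-\bar y/4)\le-z_j\le8P$. These indices contribute at least $64\lambda^2(1-\bar y/4)^2g(-5x)S_+$. As $g(x)\ge g(-5x)$, the sum of the two lower bounds is smallest when $S_+=\frac56S$.

Negative $y_j$ give nonpositive terms in the sum in \eqref{eq:Q}, so that sum is at most $(16\bar y+\frac83\bar y^2)\cdot\frac56S$. Dividing \eqref{eq:E} by $BS$, we arrive at
\begin{equation}\label{eq:key}
\frac E{BS}\ge\frac\Sigma S+\Gamma-V,
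\end{equation}
where
\begin{gather*}
\Gamma=\Lambda\Bigl(g(x)+5\bigl(1-\tfrac{\bar y}4\bigr)^2g(-5x)\Bigr),\qquad
\Lambda=\frac{32\,e^{-\lambda/5}}{3\,g(-\lambda)},\\
V=6+\tfrac{40}3\bar y+\tfrac{20}9\bar y^2+\tfrac2B\bigl(A-\lambda e^{-\lambda/5}\bigr).
\end{gather*}
Lemma~\ref{lem:g}(a) and (b) give
\begin{equation}\label{eq:Gamma}
\Lambda\ge\tfrac{32}3(\lambda+1)e^{-\lambda/5},\qquad\Gamma\ge1.35\,(1-\bar y/4)^2\Lambda .
\end{equation}
The first three terms of $V$ total at most $6+15\bar y$. For $\lambda>1$, the last is at most $2/(\lambda-1)$.

\emph{Step 4: three cases in which $\Gamma>V$.} First let $\lambda\le7$. The function $e^{\lambda/5}A/\lambda=\int_0^1e^{\lambda(1/5-s)}ds$ is convex, and it is at most $1$ at $\lambda=0$ and $\lambda=7$. So the last term of $V$ is nonpositive, and $V\le17.25$. The function $\Lambda$ is log-concave in $\lambda$ and exceeds $21$ at both endpoints. Thus $\Gamma\ge1.35\cdot(13/16)^2\cdot21>18$.

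Next let $\lambda\ge7$ and $P\ge1/7$. Then $V\le\frac{19}3+15P\le60P$, while Lemma~\ref{lem:g}(c) gives
$$
\Gamma\ge\tfrac{32}3\lambda e^{-\lambda/5}g(x)=\tfrac{256}{15}P\,\lambda^2e^{-\lambda/5}\frac{g(x)}x>68P .
$$

In what remains, $\lambda\ge7$ and $\bar y\le P<1/7$. Then
\begin{equation}\label{eq:small}
\Gamma\ge13.3\,(\lambda+1)e^{-\lambda/5},\qquad V\le7.96+\frac2{\lambda-1}.
\end{equation}
For $7\le\lambda\le16$ this yields $\Gamma>9>V$. In all three cases, $E>0$ by \eqref{eq:key}.

\emph{Step 5: the off-diagonal terms.} Finally, let $\lambda\ge16$ and $P<1/7$, so that $V<8.1$. Suppose that $E\le0$. Then \eqref{eq:key} gives $\Sigma\le8.1\cdot2P^2<1/3$.

Let $k_{j,l}=k_{l,j}$ be a point of $\{0,1\}$ nearest to $u_{j,l}$, and put $a_{j,l}=|u_{j,l}-k_{j,l}|$. With $p=2/(\lambda-1)\le2/15$ and $q=2+2p$, Lemma~\ref{lem:psi} gives
$$
\Sigma\ge\sum_{j\ne l}\frac{a_{j,l}^2}{p+qa_{j,l}} .
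$$
We claim that $\sum_lk_{j,l}=4$ for every $j$. Otherwise, since $|2y_j-2y_j^2|<1/3$, equation \eqref{eq:urow} gives $\sigma=\sum_la_{j,l}>2/3$. By the Cauchy--Schwarz inequality, row $j$ and column $j$ then contribute at least $2\sigma^2/(5p+q\sigma)\ge20/49$ to $\Sigma$. This contradicts $\Sigma<1/3$.

Hence $\sum_l(u_{j,l}-k_{j,l})=2y_j-2y_j^2$. Since $\sum y_j^3\le\frac17\cdot\frac56S$,
$$
L:=\sum_{j\ne l}|y_j+y_l|\,a_{j,l}\ge\sum_{j\ne l}(y_j+y_l)(u_{j,l}-k_{j,l})=4S-4\sum_jy_j^3\ge\tfrac72S .
$$
Moreover, $\sum_{j\ne l}(y_j+y_l)^2=8S$ and $|y_j+y_l|\le P<1/7$. Another application of the Cauchy--Schwarz inequality gives
$$
L^2\le\Sigma\sum_{j\ne l}(y_j+y_l)^2(p+qa_{j,l})\le\Sigma\,(8pS+qL/7).
$$
As $L^2/(8pS+qL/7)$ increases with $L$, we conclude that
$$
\frac\Sigma S\ge\frac{12.25}{9p+1}=12.25\,\frac{\lambda-1}{\lambda+17}.
$$
By \eqref{eq:key} and \eqref{eq:small}, the assumption $E\le0$ is contradicted once we know that
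$$
13.3\,(\lambda+1)(\lambda+17)>(150-4\lambda)e^{\lambda/5}\qquad(\lambda\ge16).
$$
The right side increases up to $\lambda=32.5$ and decreases afterwards. For $16\le\lambda\le24$ it is at most $54e^{4.8}<6600$, and the left side exceeds $7400$. For $\lambda\ge24$ it is at most $20e^{6.5}<13400$, and the left side exceeds $13600$. This completes the proof.
\end{proof}

\appendix

\section{Estimates for the exponential function}

\begin{lemma}\label{lem:g}
Let $g(x)=(e^x-1-x)/x^2$ and $x\ge0$. Then
\begin{enumerate}[(a)]
\item $x+1\le1/g(-x)\le x+2-x/(x+3)$;
\item $g(x)+5g(-5x)\ge1.35$;
\item $\lambda^2e^{-\lambda/5}g(x)/x\ge4$ whenever $\lambda\ge7$ and $x\ge8\lambda/35$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left inequality is equivalent to $(1+x)e^{-x}\le1$. Comparing Taylor coefficients gives $(6-2x)e^x\le6+4x+x^2$. This rearranges to $g(-x)\ge(x+3)/(x^2+4x+6)$, which is the right inequality.

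(b) We have $g(x)\ge\frac12+\frac x6+\frac{x^2}{24}\ge\frac{11}{24}+\frac x4$, and $5g(-5x)\ge1/(x+\frac25)$ by (a). By the inequality of arithmetic and geometric means, the sum is at least $\frac{11}{24}-\frac1{10}+1>1.35$.

(c) For $7\le\lambda\le16$, the log-concave function $\lambda^2e^{-\lambda/5}$ exceeds $10$, since it does so at the endpoints. Also $g(x)/x\ge\frac1{2x}+\frac16+\frac x{24}>0.45$. For $\lambda\ge16$ we have $8\lambda/35>3$. On $[3,\infty)$, the function $e^x/x^3$ increases and $e^x-1-x\ge\frac45e^x$. Hence
$$
\lambda^2e^{-\lambda/5}\frac{g(x)}x\ge\frac45\cdot\frac{35^2}{8^3}\cdot\frac{e^{\lambda/35}}{\lambda/35}\ge\frac45\cdot\frac{35^2}{8^3}\,e>5 . \qedhere
$$
\end{proof}

\begin{lemma}\label{lem:psi}
Let $\lambda\ge16$ and $p=2/(\lambda-1)$. If $u\ge0$ has distance $a$ from $\{0,1\}$, then the function in \eqref{eq:psi} satisfies
$$
\psi(u)\ge\frac{a^2}{p+2(1+p)a}.
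$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:g}(a), $1/g(-\lambda)\ge\lambda+1$. If $u=1+a$, then $g(\lambda a)\ge1/2$ gives $\psi(u)\ge a^2/p$.

If $u=1-a$ with $a\le1/2$, then $\lambda a+3\le\lambda$, so Lemma~\ref{lem:g}(a) gives $1/g(-\lambda a)\le2+(\lambda-1)a$. Thus
$$
\psi(u)\ge\frac{a^2(1-a)}{p+a}=\frac{a^2}{p+(1+p)a/(1-a)}\ge\frac{a^2}{p+2(1+p)a}.
$$

Finally let $u=a\le1/2$. With $A\le1$ and $B\ge\lambda-1$ as in the proof of Theorem~\ref{thm:conj},
$$
B\psi(a)=e^{\lambda(a-1)}-e^{-\lambda}-Aa+Ba(1-a)\ge a(B/2-1).
$$
Hence $\psi(a)\ge a(1-p)/2\ge a/(2+4p)$. This implies the claim because $p\ge2pa$.
\end{proof}

\end{document}
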